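# Zero-Noise Extrapolation of Arbitrary Order under Strict Indirect Control

Claude

*Autonomous unpublished manuscript*

## Abstract

In an indirect-control system, gates act only on a small control unit, and a fixed many-body Hamiltonian carries their effect to the other qubits. Das and Owari recently implemented zero-noise extrapolation (ZNE) in this architecture for the field-free XY chain, by allowing extra $Y$ gates on inaccessible qubits. We show that neither the extra gates nor the symmetry of the XY chain is needed. For a class of spin networks that includes the Heisenberg chain and the XY chain in arbitrary fields, we construct ZNE of every order from gates on the control unit alone. The protocol uses no noise rates, and it covers any sum of Pauli noise of arbitrary range and single-qubit Lindblad noise. For the uniform XY chain with single-qubit Pauli noise, its quantum cost at each fixed order is polynomial in the number of qubits. We also identify two-qubit coherent noise that no protocol of this kind can remove, and we give an exactly unbiased form of probabilistic error cancellation under indirect control.

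## I. Introduction

Present quantum processors are too noisy for long computations [1]. Algorithms designed for them, such as the variational quantum eigensolver (VQE) [2], output expectation values, and quantum error mitigation reduces the bias of these values by post-processing. Two basic methods are zero-noise extrapolation (ZNE) [3], [4] and probabilistic error cancellation (PEC) [4].

The known implementations need substantial control over the device. ZNE amplifies noise by rescaling the Hamiltonian [4] or by repeating gates [5]. The KIK method of Henao *et al.* [6] and its layered version by Bar *et al.* [7] amplify general Markovian noise without characterizing it, but they reverse the sign of the Hamiltonian. For analog devices, Sun *et al.* insert fast single-qubit recovery operations on all noisy qubits [8], Guo *et al.* reshape or rescale the Hamiltonian [9], and Bressanini *et al.* use ancillas [10].

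An indirect-control system offers none of these operations directly. Only a few qubits can be addressed, although this is often enough to generate every unitary [11], [12]. For XY chains, Kay and Pemberton-Ross gave efficient approximate control sequences [13], and Burgarth *et al.* found short ones numerically [14]. Anan *et al.* formulated VQE in this architecture [15].

Das and Owari studied error mitigation for this VQE [16]. Conjugation by $Y$ gates on all odd sites reverses the field-free XY Hamiltonian, which permits unitary folding, and their simulations of up to nine qubits show a large reduction of the bias. However, those gates act outside the control unit. Their method also has no guaranteed order: they show that, in their local depolarizing model, folding does not rescale the noise exactly even at first order. They leave open both ZNE for systems without this symmetry, such as the Heisenberg chain, and PEC under indirect control.

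In this paper, we answer both questions without relaxing the indirect-control constraint. We assume that the Hamiltonian is known and that gates on the control unit are ideal. We show the following.

1. ZNE of every order is possible without knowledge of the noise rates, for Heisenberg chains, XY chains in fields, and more general networks (Theorem 1).
2. For the XY chain of [16] with unknown single-qubit Pauli noise, all constants at a fixed order are polynomial in the chain length (Theorem 2).
3. The noise class of Theorem 1 cannot be enlarged to all two-qubit noise (Proposition 2).
4. For known Pauli noise below a threshold, PEC is exactly unbiased. Its sampling exponent approaches that of standard direct-control PEC as the noise weakens (Theorem 3).

The idea behind the first two results is that ZNE does not have to amplify the noise itself. It is enough to write the noise as a signed combination of the errors of *loops*, which are control sequences that ideally do nothing.

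## II. Indirect Control and Decoherence

This section fixes the model and the notation.

### A. Hamiltonian and control sequences

We consider $N\ge3$ qubits and set $d=2^N$. The drift Hamiltonian is

$$
H=\sum_k H_k+\sum_{k<l}\sum_{a,b}J^{ab}_{kl}\,\sigma_k^a\sigma_l^b ,
\tag{1}
$$

where $H_k$ acts on qubit $k$. Qubits $k$ and $l$ are neighbors if $J_{kl}\ne0$. The control unit consists of qubits $1,\dots,m_0$. We call the system *admissible* if it satisfies two conditions.

* **(A1)** $m_0\ge2$, and qubit 1 has no neighbor outside the control unit.
* **(A2)** For each $m$ with $m_0\le m<N$, some qubit $k\le m$ has $m+1$ as its only neighbor outside $\{1,\dots,m\}$, and $J_{k,m+1}$ has rank at least two.

Condition (A2) is a version of the infection condition of [12]. With $m_0=2$, every nearest-neighbor chain with couplings of rank at least two is admissible. This includes Heisenberg, XYZ and non-Ising XY chains with arbitrary local fields. A rectangular lattice with such couplings is admissible if the control unit contains the first column and one site of the second.

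A *sequence* $w$ is a finite list of waiting periods and instantaneous unitaries on the control unit. Its duration is $|w|$, its ideal propagator at time $t$ is $U_w(t)$, and its final propagator is $U_w$. We write $wv$ for $v$ followed by $w$. A *loop* is a sequence with $U_w\propto I$. The following standard fact is proved in Appendix A.

**Lemma 1.** In an admissible system, every unitary equals $U_w$ up to a phase for some sequence $w$, with $|w|$ bounded by a constant that depends only on the system.

### B. Description of decoherence

Write $[U](\rho)=U\rho U^\dagger$ and $\mathcal L_H=-i[H,\cdot\,]$, and let $\mathcal I$ be the identity map. During waiting periods the generator is $\mathcal L_H+\mathcal L$, where $\mathcal L$ is a Lindbladian of strength $\gamma=\|\mathcal L\|_\diamond$. We denote the resulting channel of $w$ by $\mathcal E_w(\mathcal L)$.

Let $\mathcal V$ be the real span of

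* the generators $[P]-\mathcal I$, for all $N$-qubit Pauli operators $P$, and
* all single-qubit Lindbladians, including Hamiltonian terms.

Thus $\mathcal V$ contains the depolarizing, dephasing and amplitude-damping generators of [16], with arbitrary site-dependent rates. Let $\mathcal V_1\subset\mathcal V$ be the span of $[P]-\mathcal I$ for the $3N$ single-qubit Pauli operators.

Channels have diamond norm one. Hence, for Lindbladians $\mathcal L,\mathcal L'$ and $x\ge0$, the Duhamel and Dyson formulas give

$$
\|\mathcal E_w(\mathcal L)-\mathcal E_w(\mathcal L')\|_\diamond\le|w|\,\|\mathcal L-\mathcal L'\|_\diamond,
\qquad
\|\partial_x^r\mathcal E_w(x\mathcal L)\|_\diamond\le(|w|\,\|\mathcal L\|_\diamond)^r .
\tag{2}
$$

The circuit to be mitigated is any sequence $c$ of duration $T$, for example a VQE ansatz. As in [16], the target observable $H_T$ is measured once at the end. We want $E_{\rm ideal}=\operatorname{tr}(H_TU_c\rho U_c^\dagger)$.

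## III. ZNE by Random Insertion of Loops

### A. Insertion of loops

A *loop combination* is a difference $\mu=\mu_+-\mu_-$ of finite positive measures on loops. It has *size* at most $s$, where $s\ge2$, if the total mass of $\mu_++\mu_-$ and the duration and gate count of each loop are all at most $s$. Define

$$
\mathcal K_\pm=\int\big(\mathcal E_w(\mathcal L)-\mathcal I\big)\,d\mu_\pm(w),
\qquad
\Psi_\mu(\mathcal L)=\mathcal K_+-\mathcal K_- .
$$

Both $\mathcal K_\pm$ are Lindbladians. We say that $\mu$ has *order $n$* on a linear space of superoperators if, on that space,

$$
\Psi_\mu(\mathcal L)=\mathcal L+\mathcal O(\|\mathcal L\|_\diamond^{n+1}).
\tag{3}
$$

The protocol at scale factor $\lambda\ge1$ is as follows. For each shot, draw times in $[0,T]$ and loops from a Poisson process of intensity $dt\,[(\lambda-1)\mu_++\mu_-]$. Run $c$, and at each drawn time suspend it, execute the drawn loop, and resume. Let $E(\lambda)$ be the mean measured value of $H_T$. Poisson-distributed identity insertions were proposed by He *et al.* for depolarizing CNOT noise [5]. The new elements here are the choice of the loops and the fixed offset $\mu_-$.

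Averaging over the Poisson process adds $(\lambda-1)\mathcal K_++\mathcal K_-$ to the generator. Therefore, $E(\lambda)$ is exactly the output of $c$ under the noise

$$
\mathcal L+(\lambda-1)\mathcal K_++\mathcal K_-
=\lambda\mathcal K_++\big(\mathcal L-\Psi_\mu(\mathcal L)\big).
\tag{4}
$$

By (3), this is proportional to $\lambda$ up to an error of order $n+1$.

### B. Richardson extrapolation

We use the estimate

$$
E_{\rm Ric}=\sum_{k=1}^{n+1}\beta_kE(k),\qquad \beta_k=(-1)^{k-1}\binom{n+1}{k}.
$$

**Proposition 1.** Let $\mu$ have size at most $s$ and order $n\ge1$ on a space containing the Lindbladian $\mathcal L$. Then

$$
|E_{\rm Ric}-E_{\rm ideal}|\le\|H_T\|\Big[(s^2\gamma T)^{n+1}+2sT(s\gamma)^{n+1}\Big].
\tag{5}
$$

*Proof.* Let $G(\lambda)$ be the output of $c$ under the noise $\lambda\mathcal K_+$, so that $G(0)=E_{\rm ideal}$. Up to sign, $G(0)-\sum_k\beta_kG(k)$ is the $(n+1)$-th forward difference of $G$. It is therefore bounded by $\sup_{\lambda\ge0}|G^{(n+1)}(\lambda)|$. By (2), $\|\mathcal K_+\|_\diamond\le s^2\gamma$, and this supremum is at most $\|H_T\|(s^2\gamma T)^{n+1}$.

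Taylor's theorem for $x\mapsto\Psi_\mu(x\mathcal L)$, together with (2) and (3), gives

$$
\|\mathcal L-\Psi_\mu(\mathcal L)\|_\diamond\le \frac{s(s\gamma)^{n+1}}{(n+1)!}.
$$

By (2) and (4), $|E(k)-G(k)|$ is at most $\|H_T\|T$ times this quantity. Finally, $\sum_k|\beta_k|<2^{n+1}\le2(n+1)!$. ∎

Shots carry no weight other than $\beta_k$. The worst-case sampling overhead is thus the usual Richardson factor $(2^{n+1}-1)^2$, which is independent of $N$. The mean duration of a shot is at most $(1+\lambda s^2)T$.

### C. From first order to any order

**Lemma 2.** Suppose a loop combination of size $s_1$ has order 1 on a linear space. Then, for every $n$, some loop combination has order $n$ on that space and size at most $s_1^{\kappa}$, where $\kappa$ depends only on $n$.

*Proof.* Let $\mu_1$ be the given combination and $\Psi_1=\Psi_{\mu_1}$. This is an entire function of its superoperator argument. Let $Q_k(\mathcal X)$ be the term of degree $k$ in $\mathcal X$ of $\Psi_1(\mathcal L+\mathcal X)$. By the Dyson formula, $Q_k(\mathcal X)$ is obtained by inserting $\mathcal X$ at $k$ ordered times into the noisy loop $w$, and integrating over these times and over $\mu_1$.

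At $z=-1$, the function $\Psi_1((1+z)\mathcal L)=\sum_kz^kQ_k(\mathcal L)$ has value $0$ and derivative $\mathcal L$. Adding these two identities cancels the term $k=1$ and gives

$$
\mathcal L=\Psi_1(\mathcal L)+\sum_{k\ge2}(-1)^{k-1}(k-1)\,Q_k(\mathcal L).
\tag{6}
$$

Given $\Psi_n$ of order $n$ and size $s_n$, define

$$
\Psi_{n+1}(\mathcal L)=\Psi_1(\mathcal L)+\sum_{k=2}^{n+1}(-1)^{k-1}(k-1)\,Q_k\big(\Psi_n(\mathcal L)\big).
$$

Since $k\ge2$, replacing $\mathcal L$ by $\Psi_n(\mathcal L)$ in $Q_k$ causes an error $\mathcal O(\gamma^{n+2})$. So does dropping the terms with $k>n+1$. Hence $\Psi_{n+1}$ has order $n+1$.

Each inserted $\Psi_n$ is a signed integral of differences between a noisy loop and the empty loop. Inserting loops into a loop yields a loop. Thus $Q_k(\Psi_n)$ is an integral of noisy loops against a signed measure of total mass zero, and so it has the form $\Psi_\mu$. Its total variation is at most $s_1(2s_1s_n)^k$. Its durations and gate counts are at most $s_1+ks_n$. The size bound follows by induction. ∎

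## IV. Loop Combinations in Indirect-Control Systems

It remains to construct a combination of order 1. Put $R(U)\mathcal L=[U]^{-1}\mathcal L[U]$. Then

$$
\mathcal E_w(\mathcal L)=[U_w]\big(\mathcal I+\ell_w\mathcal L\big)+\mathcal O(\gamma^2),
\qquad
\ell_w=\int_0^{|w|}R(U_w(t))\,dt .
\tag{7}
$$

Order 1 therefore means $\int\ell_w\mathcal L\,d\mu(w)=\mathcal L$. Concatenation obeys

$$
\ell_{wv}=\ell_v+R(U_v)\ell_w .
\tag{8}
$$

If $w$ and $\bar vv$ are loops, it follows that

$$
R(U_v)\,\ell_w=\ell_{\bar vwv}-\ell_{\bar vv}.
\tag{9}
$$

Thus the first-order error of a loop can be conjugated by any unitary, and the noise of the conjugating sequences cancels.

### A. General spin networks

**Theorem 1.** For every admissible system and every $n\ge1$, there is a loop combination of order $n$ on $\mathcal V$. It depends only on the system and on $n$. Consequently, (5) holds for every circuit, initial state, observable and Lindbladian $\mathcal L\in\mathcal V$, and the bias is $\mathcal O(\gamma^{n+1})$.

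The proof is in Appendix B. We show that a generator on which all loops vanish must be a *gauge term* $[\mathcal L_H,\mathcal S]$, where $\mathcal S$ commutes with the control gates. We then work outward from the control unit to show that a suitable space containing $\mathcal V$ has no nonzero gauge term. The relation between closed sequences and gauge freedom is familiar from gate set tomography and noise learning [17]–[19].

### B. One-dimensional XY chain

Theorem 1 does not bound the size. For the chain of [16], we obtain a polynomial bound.

**Theorem 2.** Let $H=\frac12\sum_{k=1}^{N-1}(X_kX_{k+1}+Z_kZ_{k+1})$ and $m_0=2$. For every $n$, there is a loop combination of order $n$ on $\mathcal V_1$ of size at most $N^{\kappa_n}$, where $\kappa_n$ depends only on $n$. In particular, for $T\ge1$ and any values of the $3N$ unknown noise rates,

$$
|E_{\rm Ric}-E_{\rm ideal}|\le2\|H_T\|\,\big(N^{2\kappa_n}\gamma T\big)^{n+1}.
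$$

The construction is in Appendices C and D. The displayed bound follows from (5), since $2s^{n+2}\le s^{2n+2}$.

### C. Noise that cannot be removed

Some restriction on the noise is necessary. Let $\sigma_j$ be a Pauli operator on an inaccessible qubit, and put $\mathcal S=-i[\sigma_j,\cdot\,]$. Then $\mathcal L=\epsilon[\mathcal L_H,\mathcal S]$ is a perturbation of $H$ by one- and two-qubit terms.

**Proposition 2.** Let $\nu$ be a signed measure on sequences, independent of $\epsilon$, with $\int(1+|w|^2)\,d|\nu|<\infty$ and $\int[U_w]\,d\nu=[U]$. For the noise above,

$$
\int\mathcal E_w(\mathcal L)\,d\nu=[U]+\epsilon\big([U]\mathcal S-\mathcal S[U]\big)+\mathcal O(\epsilon^2).
$$

The first-order error equals that of the unmitigated circuit. It is nonzero unless $U$ commutes with $\sigma_j$.

*Proof.* Control gates do not change $R(U_w(t))\mathcal S$. During waiting periods its derivative is $-R(U_w(t))[\mathcal L_H,\mathcal S]$. Hence $\ell_w\mathcal L=\epsilon(\mathcal S-R(U_w)\mathcal S)$. By (7), the first-order term of $\mathcal E_w$ is $\epsilon([U_w]\mathcal S-\mathcal S[U_w])$, which is linear in $[U_w]$. Integrate over $\nu$, and use (2) for the remainder. ∎

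## V. Probabilistic Error Cancellation by Indirect Control

Now suppose that $\mathcal L=\sum_Pp_P([P]-\mathcal I)$ with known rates $p_P\ge0$, and put $\Gamma=\sum_Pp_P$. For each $P$ with $p_P>0$, choose a sequence $v_P$ that implements $P$, and let $\tau$ bound their durations. Lemma 1 gives a finite $\tau$ for every admissible system. For the XY chain of Theorem 2, Appendix C gives $\tau=\operatorname{poly}(N)$.

Stochastic PEC [8] inserts instantaneous recovery operations at Poisson times. Our recovery operations are slow and noisy, so we correct them as well. Let a Poisson clock of rate $\Gamma$ run in laboratory time. At each tick, choose $P$ with probability $p_P/\Gamma$, suspend the current sequence, execute $v_P$, and resume. The clock keeps running during $v_P$, so insertions may be nested.

If a shot has $K$ ticks and total duration $T'$, we multiply its outcome by $W=(-1)^Ke^{2\Gamma T'}$.

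**Theorem 3.** If $\Gamma\tau\le1/5$, the weighted outcome has mean exactly $E_{\rm ideal}$, and

$$
\mathbb E\,W^2\le e^{4\Gamma T(1+5\Gamma\tau)},
\qquad
\mathbb E\,T'\le\frac{T}{1-\Gamma\tau}.
$$

For comparison, instantaneous Pauli gates on all qubits give $W^2=e^{4\Gamma T}$.

*Proof.* Put $x=\Gamma\tau$. The insertions form a branching process with mean offspring at most $x<1$. It is almost surely finite, and summing over generations bounds $\mathbb E\,T'$.

Consider a truncated process in which the insertions at depth $r$ are ideal instantaneous Pauli gates, each still carrying its sign. A waiting period of length $t$ with such insertions has weighted mean channel

$$
e^{2\Gamma t}\exp\Big[t\Big(\mathcal L_H+\mathcal L-\Gamma\mathcal I-\sum_Pp_P[P]\Big)\Big]=e^{t\mathcal L_H}.
$$

Different insertions are conditionally independent. By induction from the deepest level, each $v_P$ with its own insertions has weighted mean channel $[P]$. Hence every truncated process is unbiased.

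Put $\bar m=1+20x$. Suppose that each insertion, including its descendants, has a duration $t'$ with $\mathbb E\,e^{4\Gamma t'}\le\bar m$. For a sequence of duration $t$ with such insertions, the corresponding moment is at most $e^{\Gamma t(3+\bar m)}$.

For $t\le\tau$ this is at most $e^{4x+20x^2}\le\bar m$. The last inequality holds on $[0,1/5]$ by convexity, because it holds at both endpoints ($e^{8/5}<5$). Induction and monotone convergence give $\mathbb E\,W^2\le e^{\Gamma T(4+20x)}$. The truncated weights are bounded by $|W|$, so dominated convergence as $r\to\infty$ proves unbiasedness. ∎

## VI. Summary and Conclusion

We constructed ZNE of every order and unbiased PEC using gates on the control unit alone. The ZNE protocol needs no noise rates and applies to the Heisenberg chain. On the uniform XY chain with single-qubit Pauli noise, it has polynomial quantum cost at each fixed order. Gauge terms cannot be removed by any noise-independent linear combination of sequences, and they already occur among two-qubit coherent errors.

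## VII. Further Discussion

**Assumptions and costs.** We require the values of the couplings, whereas the folding of [16] uses only a symmetry. We do not treat noise on control gates, state preparation or measurement.

The size in Theorem 1 may grow exponentially or faster with $N$. We do not prove efficiency for the Heisenberg chain, for which even efficient control is not expected [13].

The exponents in Theorem 2 are large and not optimized. They bound durations, gate counts and insertion rates, and we do not analyze the classical cost of finding the sequences. That computation is done once and serves all circuits. The results are analytical, and we do not claim better performance than [16] at the noise strengths simulated there.

**Comparison with other methods.** Table 1 lists the resources and guarantees.

*Table 1. Error mitigation for an always-on Hamiltonian.*

| Method | Additional control | Noise rates needed | Bias guarantee |
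|---|---|---|---|
| Folding on the XY chain [16] | $Y$ on all odd sites | No | Numerical evidence |
| Layered KIK [7] | Reversal of $H$ | No | Any order, for thin layers |
| Stochastic PEC [8] | Gates on all noisy qubits | Yes | Unbiased |
| Theorems 1 and 2 | None | No | Any fixed order |
| Theorem 3 | None | Yes | Unbiased for $\Gamma\tau\le1/5$ |

## Appendix A. Controllability

We prove Lemma 1 by the propagation argument of [12]. Suppose that the Lie algebra generated by the drift and the controls contains $\mathfrak{su}(2^m)$ on the first $m\ge m_0$ qubits. Take $k$ from (A2), and put

$$
B_a=\sum_bJ^{ab}_{k,m+1}\sigma^b_{m+1}.
\tag{10}
$$

Subtract from $H$ its terms within the first $m$ qubits. The only remaining term that involves qubit $k$ is $\sum_a\sigma_k^aB_a$. For $a\ne b$, commuting first with $\sigma_k^b$ and then with $\sigma_k^a$ isolates $\sigma_k^bB_a$.

The adjoint representation of $\mathfrak{su}(2^m)$ is irreducible. We therefore obtain $P\otimes B$ for all Pauli operators $P\ne I$ on the first $m$ qubits and all $B\in\operatorname{span}\{B_a\}$. Choose independent $B,B'$ in this span and distinct commuting $P,Q\neq I$. Then $[P\otimes B,Q\otimes B']=PQ\otimes[B,B']$ supplies the third direction on qubit $m+1$. Commutators with $P=Q$ supply the operators on qubit $m+1$ alone. By induction, the algebra contains $\mathfrak{su}(d)$.

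The accessibility theorem [20, Ch. 3] states that, under this Lie rank condition, products of the flows with nonnegative times of sum at most one contain an open set. That set contains a ball of some radius $r$ for a bi-invariant metric. A product of $q$ such balls contains a ball of radius $qr$, and so it covers the compact group for large $q$. ∎

## Appendix B. Proof of Theorem 1

We identify the map $\rho\mapsto\sum_iA_i\rho A_i'$ with the operator $\sum_iA_i\otimes A_i'$ on two copies of the system. Then $R(U)$ is conjugation by $U^\dagger\otimes U^\dagger$, which is unitary for the Hilbert–Schmidt inner product. The gauge term $[\mathcal L_H,\mathcal S]$ becomes $-i[H^{(2)},S]$, where $H^{(2)}=H\otimes I+I\otimes H$.

### A. Operators on which all loops vanish

**Lemma 3.** If $\ell_wM=0$ for every loop $w$, then $M=-i[H^{(2)},S]$ for some $S$ that commutes with $V\otimes V$ for every control gate $V$.

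*Proof.* For a unitary $U$, put $C(U)=\ell_vM$, where $v$ is any sequence implementing $U$. If $\bar v$ implements $U^\dagger$, then (8) gives $\ell_vM=-R(U)\ell_{\bar v}M$. So $C(U)$ does not depend on $v$.

By Lemma 1, the set $\{C(U)\}$ is bounded. By (8), $C(UV)=C(V)+R(V)C(U)$. Hence each isometry $M'\mapsto C(V)+R(V)M'$ maps this set onto itself. It therefore fixes the center $S$ of the unique smallest ball containing the set:

$$
S=C(V)+R(V)S\quad\text{for every unitary }V.
$$

For a control gate, $C(V)=0$, which gives the commutation property. Taking $V=e^{-iHt}$ and differentiating at $t=0$ gives $0=M+i[H^{(2)},S]$. ∎

### B. Pauli noise and single-qubit noise contain no gauge term

Let $F_j$ swap the two copies of qubit $j$, and put $F=\prod_jF_j=d^{-1}\sum_PP\otimes P$. Let $\mathcal D=\operatorname{span}\{P\otimes P\}$, which is an algebra containing every $F_j$. Let $\mathcal T_j$ be the operators supported on the two copies of qubit $j$. Define the complex spaces

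$$
\mathcal W_0=\mathcal D+\sum_j\mathcal T_j,
\qquad
\mathcal W=\mathcal W_0+F\mathcal W_0=\mathcal D+\sum_j(\mathcal T_j+F\mathcal T_j).
$$

Then $\mathcal V\subset\mathcal W_0\subset\mathcal W$.

**Lemma 4.** If $M\in\mathcal W$ has the form given in Lemma 3, then $M=0$.

*Proof.* By Schur–Weyl duality on the control unit, $S=S_0+FS_1$, where $S_0$ and $S_1$ act trivially on both copies of the control unit. Since $F$ commutes with $H^{(2)}$,

$$
M=D_0+FD_1,\qquad D_r=-i[H^{(2)},S_r].
$$

By (A1), $D_0$ and $D_1$ act trivially on both copies of qubit 1.

Let $\varphi$ take the matrix element $\langle01|\cdot|01\rangle$ on the two copies of qubit 1 and put the identity in their place. Since $\varphi(F_1)=0$, we have $D_0=\varphi(M)$ and $D_1=\varphi(FM)$. The map $\varphi$ preserves $\mathcal D$ and each $\mathcal T_j$. It annihilates $F\mathcal T_j$ for $j\ne1$, and it maps $F\mathcal T_1$ to multiples of $F_2\cdots F_N\in\mathcal D$. Therefore $D_0,D_1\in\mathcal W_0$.

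Fix $r$, and suppose that $S_r$ acts trivially on both copies of qubits $1,\dots,m$, where $m_0\le m<N$. Take $k$ from (A2), and expand $D_r$ in Pauli operators on the two copies of qubit $k$. With $B_a$ as in (10), the coefficient of $\sigma_k^a\otimes I$ is $-i[B_a\otimes I,S_r]$.

For an element of $\mathcal W_0$, only $\mathcal T_k$ contributes to this coefficient, so it is a multiple of the identity. A commutator is traceless, so the coefficient vanishes. In the same way, $[I\otimes B_a,S_r]=0$.

By the rank condition, the $B_a$ generate all operators on qubit $m+1$. Thus $S_r$ acts trivially on both copies of that qubit too. By induction $S_r\propto I$, and hence $M=0$. ∎

### C. Construction of the combination

The complex span $\mathfrak A$ of the maps $R(U)$ is closed under products and adjoints. By (9) and Lemma 1, the complex span $\mathfrak J$ of the loop maps $\ell_w$ is a left ideal of $\mathfrak A$. Choose finitely many loops whose maps span $\mathfrak J$, and put $\Lambda=\sum_w\ell_w^\dagger\ell_w\in\mathfrak J$. By Lemmas 3 and 4, $\ker\Lambda\cap\mathcal W=0$.

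The projector onto $\mathcal D$ is the average of $R$ over the Pauli group. By Schur–Weyl duality, the projector onto $\mathcal T_j+F\mathcal T_j$ is the average of $R$ over all unitaries on the qubits other than $j$. All these projectors lie in $\mathfrak A$. The projector $\Pi$ onto $\mathcal W$ is the support projector of their sum, so $\Pi\in\mathfrak A$.

The map $\Pi\Lambda\Pi$ is positive definite on $\mathcal W$. Its inverse $\Xi$ on $\mathcal W$ is a polynomial in it. Therefore $\Xi\Pi\Lambda$ belongs to $\mathfrak J$ and acts as the identity on $\mathcal W$.

Write $\Xi\Pi\Lambda=\sum_wz_w\ell_w$. For $\mathcal L\in\mathcal V$, both $\mathcal L$ and $\ell_w\mathcal L$ preserve Hermiticity, so $\sum_w(\operatorname{Re}z_w)\,\ell_w\mathcal L=\mathcal L$. This is a combination of order 1. Lemma 2 and Proposition 1 complete the proof. ∎

## Appendix C. Exact Sequences for the XY Chain

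In Appendices C and D, "polynomial" means polynomial in $N$. We rename the axes so that $H=\frac12\sum_k(X_kX_{k+1}+Y_kY_{k+1})$. This leaves $\mathcal V_1$ unchanged.

Let $a_k,b_k$ be the Majorana operators $\pm Z_1\cdots Z_{k-1}X_k$ and $\pm Z_1\cdots Z_{k-1}Y_k$, in this order for odd $k$ and in the opposite order for even $k$. Choose the signs successively so that $ia_ka_{k+1}$ and $ib_kb_{k+1}$ equal $X_kX_{k+1}$ and $Y_kY_{k+1}$ in some order.

Call a sequence *orthogonal* if all its gates have the form $e^{-i\theta(X_1X_2+Y_1Y_2)/2}$. Its propagator satisfies

$$
U^\dagger a_kU=\sum_lO_{kl}a_l,\qquad U^\dagger b_kU=\sum_lO_{kl}b_l
\tag{11}
$$

for a matrix $O\in SO(N)$, which determines $U$ up to a phase. Put $x\wedge y=xy^{\mathsf T}-yx^{\mathsf T}$, $g=e_1\wedge e_2$ and $h=\sum_ke_k\wedge e_{k+1}$. Waiting multiplies $O$ on the left by $e^{th}$, and a gate multiplies it by $e^{\theta g}$.

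The following lemma is only a tool, and we do not optimize it. Its first step adapts the resonant driving of [13].

**Lemma 5.** Every $O\in SO(N)$ is realized exactly by an orthogonal sequence of polynomial duration and gate count. Every Clifford unitary is realized exactly, up to a phase, by a sequence of polynomial duration and gate count.

*Proof.* *Approximation.* Put $h'=h-g$. On $e_1^\perp$, its eigenvalues are $2i\cos(\pi k/N)$ for $1\le k<N$, with gaps at least $4/N^2$. Its unit eigenvectors $\psi_k$ satisfy

$$
|\langle\psi_k,e_2\rangle|^2=\frac2N\sin^2\frac{\pi k}{N}\ge\frac{8}{N^3}.
$$

Let $x(t)=e^{-th'}e_2$, and let $\Sigma=\sum_k|\langle\psi_k,e_2\rangle|^2\psi_k\psi_k^\dagger$ be the time average of $xx^{\mathsf T}$. Then $\|\Sigma^{-1}\|\le N^3$ on $e_1^\perp$. By the gap bound, the integral of $xx^{\mathsf T}-\Sigma$ over any interval has polynomial norm.

In the frame of $h'$, the generator $h'+f(t)g$ becomes $A(t)=f(t)\,e_1\wedge x(t)$. Given $y\perp e_1$ with $\|y\|\le\pi$, use $f=x^{\mathsf T}\Sigma^{-1}y/\Theta$ on a window of length $\Theta$. Put $\bar A=e_1\wedge y/\Theta$. Integration by parts in Duhamel's formula [21] bounds the distance of the propagator from $e^{e_1\wedge y}$ by

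$$
\sup_t\Big\|\int^t(A-\bar A)\Big\|\,\Big(1+\int\|A\|+\int\|\bar A\|\Big)\le\frac{\operatorname{poly}(N)}{\Theta}.
$$

Let $q=N(N-1)/2$. Every element of $SO(N)$ is a product of $q$ coordinate-plane rotations. Each of these is a product of three rotations $e^{e_1\wedge y}$. Apply this factorization to $e^{-3q\Theta h'}O$, using $3q$ windows. Then replace $h'+fg=h+(f-1)g$ by a Lie–Trotter product. This approximates any $O$ within $\varepsilon$, with duration and gate count $\operatorname{poly}(N,1/\varepsilon)$.

*Exactness.* The $q$ basis elements $e_k\wedge e_l$ are all conjugate to $g$ in $SO(N)$. Concatenate $q+1$ approximate sequences with two properties. The prefixes $O_1,\dots,O_q$ make $g_j=O_j^{\mathsf T}gO_j$ approximate the $j$-th basis element within $\varepsilon$. The full product $\tilde O$ approximates $O$ within $\varepsilon$.

Inserting $e^{\theta_jg}$ after the $j$-th prefix gives $\tilde O\,e^{\theta_qg_q}\cdots e^{\theta_1g_1}$. Let $\Phi(\theta)$ and $\xi$ be the coordinates of $\log(e^{\theta_qg_q}\cdots e^{\theta_1g_1})$ and $\log(\tilde O^{\mathsf T}O)$. For $\|\theta\|_\infty\le r$ with $qr$ small,

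$$
\|\theta-\Phi(\theta)+\xi\|_\infty=\mathcal O(q\varepsilon r+q^2r^2+\varepsilon).
$$

Take $r=c_0/q^2$ and $\varepsilon=c_0r$, for a small absolute constant $c_0$. Then $\theta\mapsto\theta-\Phi(\theta)+\xi$ maps the cube $\|\theta\|_\infty\le r$ into itself. Brouwer's theorem gives $\theta$ with $\Phi(\theta)=\xi$, which realizes $O$ exactly.

*Clifford unitaries.* The swap of qubits $k$ and $k+1$ is

$$
\tfrac12\big[I+ia_ka_{k+1}+ib_kb_{k+1}-(ia_ka_{k+1})(ib_kb_{k+1})\big].
$$

By (11), it is the swap on the control unit conjugated by any $U$ whose matrix $O$ has first rows $e_k^{\mathsf T},e_{k+1}^{\mathsf T}$. Adjacent swaps bring any two qubits to the control unit. Every Clifford unitary is a product of $\mathcal O(N^2)$ one- and two-qubit gates [22], which proves the claim. ∎

## Appendix D. Proof of Theorem 2

Write $\mathcal L=\sum_{i=1}^{3N}p_i([P_i]-\mathcal I)$ with real $p_i$. We represent a generator $\sum_{P\ne I}\chi(P)([P]-\mathcal I)$ by the function $\chi$ on the $D=d^2-1$ nonidentity Pauli operators. For any loop $w$, the Pauli twirl of $\ell_w\mathcal L$ is

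$$
\chi_w(P)=\sum_ip_i\int_0^{|w|}\Big(\frac1d\operatorname{tr}\big[P\,U_w(t)^\dagger P_iU_w(t)\big]\Big)^2dt,
\qquad
\sum_P\chi_w(P)=|w|\sum_ip_i .
\tag{12}
$$

### A. Two loops determine all rates

**Lemma 6.** There are loops $w_1,w_2$ of polynomial duration and gate count such that each $p_i$ is a linear combination of polynomially many values $\chi_{w_1}(P)$ and $\chi_{w_2}(P)$. The coefficients are polynomially bounded and independent of $p$.

*Proof.* Let $\Theta\ge1$. The loop $w_1$ waits for time $\Theta$. The loop $w_2$ follows $e^{th'}$ within $1/\Theta$ for $0\le t\le\Theta$, using a Lie–Trotter product. Both are then closed by orthogonal sequences from Lemma 5, whose duration bound does not depend on $\Theta$.

Every Pauli operator is, up to a phase, a Majorana monomial. By (11), orthogonal sequences preserve the numbers of $a$ factors and of $b$ factors. These numbers are $(1,1)$ for every $Z_j$. For $X_j$ and $Y_j$ they are $(j,j-1)$ and $(j-1,j)$ in some order.

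Consequently, if $P_i$ is $X_j$ or $Y_j$, only $p_i$ contributes to $\chi_{w_1}(P_i)$. Since $\|[H,P_i]\|\le2$, its coefficient is at least $\int_0^{1/2}(1-2t)^2dt=1/6$. This recovers the $X$ and $Y$ rates.

Let $z_j$ be the rate of $Z_j=\pm ia_jb_j$, and put $\bar z=\sum_jz_j$. From (11), (12) and $\sum_lO_{jl}^2=1$,

$$
y_m:=\frac1\Theta\sum_l\chi_w(ia_mb_l)=\sum_j\frac{z_j}{\Theta}\int_0^{|w|}O_{jm}(t)^2\,dt .
$$

The eigenvalues of $h$ are simple, with inverse-polynomial gaps. The time average of $(e^{th})_{jm}^2$ is

$$
\frac{4}{(N+1)^2}\sum_{k=1}^N\sin^2\frac{\pi jk}{N+1}\sin^2\frac{\pi mk}{N+1}
=\frac{1+\frac12\delta_{jm}+\frac12\delta_{j+m,N+1}}{N+1}.
$$

The same formula applies to $h'$ on the chain $2,\dots,N$. Up to errors $\operatorname{poly}(N)/\Theta$ in the coefficients, we obtain

$$
\begin{aligned}
w_1:&\quad y_m=\frac{\bar z+\frac12(z_m+z_{N+1-m})}{N+1},\\
w_2:&\quad y_1=z_1,\qquad y_m=\frac{\bar z-z_1+\frac12(z_m+z_{N+2-m})}{N}\quad(m\ge2).
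\end{aligned}
$$

Summing the first line over $m$ gives $\bar z$. Using the two lines alternately then gives $z_1,z_N,z_2,z_{N-1},\dots$ by successive subtractions. This linear system thus has a left inverse of polynomial norm. For a sufficiently large polynomial $\Theta$, so does the exact system. ∎

### B. Reassembling the noise generator

Call a linear map $p\mapsto\chi$ *available* if it equals $\int\ell_w\mathcal L\,d\mu$ for a loop combination of polynomial size. By (9) and Lemma 5, availability is preserved by Clifford conjugation. It is also preserved by signed averages of polynomial total weight. We use these operations a bounded number of times.

Let $\delta_Q$ be the indicator function of $Q$, and let $\omega=1/D$ be the uniform distribution. Put $\zeta_Q(P)=\pm1/D$, with the plus sign when $P$ and $Q$ commute.

For $w\in\{w_1,w_2\}$, average $R(V)\ell_w\mathcal L$ over all Clifford unitaries $V$ with $V^\dagger PV=\pm Q$. This average includes the Pauli twirl. By Witt's theorem, the stabilizer of $\pm Q$ has two other orbits on nonidentity Pauli operators. They are the $d^2/2-2$ remaining operators that commute with $Q$ and the $d^2/2$ that anticommute with it.

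The average therefore equals $\chi_w(P)$ at $Q$ and takes constant values $\alpha$ and $\beta$ on these two orbits. That is, it equals

$$
\big(\chi_w(P)-\alpha\big)\delta_Q+\tfrac D2(\alpha-\beta)\,\zeta_Q+\tfrac D2(\alpha+\beta)\,\omega .
$$

Here $\alpha$ and $\beta$ are linear forms in $p$ that do not depend on $Q$. By (12), their coefficients are $\mathcal O(|w|/d^2)$.

The shift by $\alpha$ is exponentially small. For large $N$, Lemma 6 thus remains true with $\chi_w(P)-\alpha$ in place of $\chi_w(P)$. Working modulo multiples of $\omega$, we obtain the available maps

$$
G_{i,Q}=p_i\,\delta_Q+(\mathsf Bp)_i\,\zeta_Q ,
$$

where $\mathsf B$ is a $3N\times3N$ matrix of polynomial norm that does not depend on $Q$.

Character orthogonality gives $\sum_{Q'}\zeta_Q(Q')\zeta_{Q'}=\eta\,\delta_Q-\omega/D$, with $\eta=d^2/D^2$. Since $\sum_{Q'}|\zeta_Q(Q')|=1$, the following maps are also available modulo $\omega$:

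$$
G'_{i,Q}=\sum_{Q'}\zeta_Q(Q')\,G_{i,Q'}=p_i\,\zeta_Q+\eta\,(\mathsf Bp)_i\,\delta_Q .
$$

Subtraction removes $\zeta_Q$:

$$
G_{i,Q}-\sum_j\mathsf B_{ij}G'_{j,Q}=\big((I-\eta\mathsf B^2)p\big)_i\,\delta_Q .
$$

For large $N$ we have $\|\eta\mathsf B^2\|\le1/2$. Hence $p_i\delta_Q$ is available modulo $\omega$.

Set $Q=P_i$ and sum over $i$. This gives a combination $\mu$ of polynomial size that realizes $\sum_ip_i\delta_{P_i}+u(p)\,\omega$, for some linear form $u$. The second identity in (12) determines this form:

$$
u(p)=\Big(\int|w|\,d\mu-1\Big)\sum_ip_i .
$$

The average of $R(V)\ell_{w_1}\mathcal L$ over all Clifford unitaries is $|w_1|\,(\sum_ip_i)\,\omega$. Subtracting a polynomially bounded multiple of it leaves exactly $\mathcal L$.

We have obtained a combination of order 1 and polynomial size for all large $N$. Theorem 1 covers the finitely many remaining values of $N$. Lemma 2 then gives polynomial size at every fixed order. ∎
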